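\documentclass[final,1p,times]{elsarticle}
\usepackage{amsmath,amssymb}

\begin{document}
\begin{frontmatter}

\title{Exact Space-Time Structure and Scaling Laws for Jet Showers in the Medium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Monte Carlo codes for jet quenching place a shower in the medium with two approximate rules: a formation time for each splitting and an equivalent static medium for each path. We derive exact counterparts of both. They hold for tree-level splittings into any number of massless partons, at arbitrary energy fractions, at finite $N_c$ and to all orders in opacity. The parton positions at a given time are distributed as the final angles of the same jet in a second, explicitly given medium. In the vacuum they lie on straight lines from the hard vertex, and no formation time enters. In the harmonic approximation, any smooth positive profile is equivalent to a static medium plus an oscillator potential. In Gubser flow, the exclusive distributions for all production points and directions follow from one evolution equation and depend on the path through two numbers.
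\end{abstract}

\end{frontmatter}

\section{Introduction}

Jet substructure is now measured in detail in heavy-ion collisions, and its interpretation depends on event generators. A generator must connect a shower built in momentum space to a medium given in space-time. Q-PYTHIA \cite{acs} does so with three ingredients. It adds the medium-induced spectrum \cite{bdmps} to the vacuum splitting function. It advances each splitting by the formation time $t_{\rm form}=2\omega/k_T^2$. Finally, it replaces the medium along each path by a static one with the same values of
\begin{equation}
[\hat qL]^{\rm eff}=\int dt\,\hat q(t),\qquad \omega_c^{\rm eff}=\int dt\,t\,\hat q(t).
\label{eq:eff}
\end{equation}
Its authors pointed out that a multi-parton calculation, which could settle the role of the space-time structure, was missing.

The first ingredient has improved greatly. A single splitting can now be computed numerically at finite energy fraction and finite $N_c$ with a realistic potential \cite{lms}, at large $N_c$ in an evolving medium \cite{ad}, and by Monte Carlo integration in the soft limit \cite{rc}. The other two ingredients remain approximate. Formation times still set the clock of current generators \cite{zapp}, and the resulting histories depend on the ordering variable enough to change the quenching \cite{ordering}. A recent calculation that combines the formation of a hard pair with a further emission puts the pair on classical trajectories \cite{dgs}. The static equivalent \cite{sw} is an ansatz, whose errors are reduced but not removed by matching to a power-law profile \cite{aadg}. An exact scaling is known for cascades of instantaneous branchings integrated over transverse momenta \cite{scaling}.

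Here we give exact counterparts of these two ingredients for any number of partons. The tool is the lens transformation of the Schr\"odinger equation \cite{niederer}, which we apply to tree-level light-front QCD in a background field. The closest earlier work concerns the conformal correspondence between jets and high-energy wave functions \cite{hm}. In the vacuum, Motyka and Sta\'sto found such a duality for special helicities \cite{ms}. Mueller established it graph by graph for soft gluons from a dipole \cite{mueller}, with an inversion of time that we also use. It has recently been applied to energy loss, with the medium as a boundary condition for the logarithmic evolution \cite{cm}. Our relations describe the jet itself at finite time, with the medium in the dynamics. They need neither a soft limit nor classical trajectories.

\section{The modified splitting amplitudes}

We use the light-cone gauge and the high-energy approximation of Ref.~\cite{bdmps}, with $t$ the light-cone time along the jet. A massless parton of energy $E$ is created at $t=0$ at the transverse origin. Let $\psi_n(x,t)$ be the amplitude for $n$ partons with energies $\omega_i=z_iE>0$ at transverse positions $x=(x_1,\dots,x_n)$. Flavor, helicity and color indices are implicit. At tree level, that is at order $g^{n-1}$ in the coupling among jet partons, only vertices that add partons contribute:
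\begin{equation}
i\partial_t\psi_n=\Big[H_0+\sum_i{\bf T}^a_iA^a(x_i,t)\Big]\psi_n+V_2\psi_{n-1}+V_3\psi_{n-2},
\qquad H_0=-\sum_i\frac{\nabla_i^2}{2\omega_i}.
\label{eq:evol}
\end{equation}
Initially $\psi_1=\delta^{(2)}(x_1)$ and all other $\psi_n$ vanish. The medium field $A$ includes its coupling and is kept to all orders.

The operator $V_2$ contains the cubic vertices, which are linear in the relative transverse momentum of the daughters. The operator $V_3$ contains the four-gluon and instantaneous vertices, which do not depend on transverse momenta \cite{bpp}. In position space, $V_m\psi$ is therefore a sum over the choices of $m$ daughters of terms
\begin{equation}
\frac1E\,\Gamma_m(z)\,D_m(r)\,\psi(\dots,X,\dots),\qquad
D_2=\nabla\delta^{(2)}(r),\qquad D_3=\delta^{(2)}(r_1)\,\delta^{(2)}(r_2).
\label{eq:vertex}
\end{equation}
Here $X$ is the energy-weighted center of the daughters and $r$ denotes their $m-1$ separations. We shall not need the matrices $\Gamma_m$. No ordering is imposed, so all interferences and overlapping formation times are included.

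For a Gaussian medium, $\langle A^a(x,t)A^b(x',t')\rangle=\delta^{ab}\delta(t-t')\gamma(x-x',t)$. Consider $\varrho_{nn'}=\langle\psi_n\psi_{n'}^\dagger\rangle$, averaged also over the color of the parent. It obeys Eq.~(\ref{eq:evol}) in each argument, except that the field terms are replaced by a contribution ${\cal L}[\gamma]\varrho$ to $\partial_t\varrho$, with
\begin{equation}
{\cal L}[\gamma]=-\frac12\sum_{k,l}{\bf T}_k\cdot{\bf T}_l\;\gamma(x_k-x_l,t).
\label{eq:L}
\end{equation}
The sum runs over the partons of the amplitude and of its conjugate, the latter counted as antiparticles. The total charge vanishes, so a constant in $\gamma$ drops out. The harmonic approximation is $N_c[\gamma(0,t)-\gamma(x,t)]=\hat q(t)x^2/4$.

We take $A$ and $\gamma$ piecewise continuous in $t$ and smooth in $x$, with all $x$-derivatives bounded on finite time intervals. The evolution without vertices then acts continuously on tempered distributions, and so do the vertices. Duhamel's formula gives, by induction on $n$, a unique solution that is continuous in $t$. Coulomb tails and the harmonic approximation are limits of such kernels, and the identities below hold in these limits whenever the solutions converge.

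The final splitting amplitude is
\begin{equation}
{\cal A}_n(p)=\lim_{t\to\infty}{\cal F}\big[e^{iH_0t}\psi_n(t)\big](p),\qquad
{\cal F}[f](p)=\int d^{2n}x\,e^{-ip\cdot x}f(x).
\label{eq:final}
\end{equation}
The limit is one of distributions, so it drops terms that oscillate at late times, as the $i\epsilon$ prescription does. Taken per unit total transverse momentum, $\langle|{\cal A}_n|^2\rangle$ gives the exclusive probability $d{\cal P}_n$ in the fractions $z_i$ and the differences of the angles $\theta_i=p_i/\omega_i$. For $n=2$ this is the quantity that the splitting probability of Q-PYTHIA approximates.

\paragraph{A change of variables}
Let $a(t)>0$ be continuously differentiable, with $\ddot a$ piecewise continuous. Define
\begin{equation}
\psi_n(x,t)=a^{-n}\,e^{i(\dot a/a)K_n(x)}\,\chi_n(x/a,t'),\qquad
\frac{dt'}{dt}=\frac1{a^2},\qquad K_n(x)=\frac12\sum_i\omega_ix_i^2 .
\label{eq:lens}
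\end{equation}
\emph{Then $\psi$ solves Eq.~(\ref{eq:evol}) if and only if $\chi$ solves it in the time $t'$, with the same vertices and with}
\begin{equation}
A\to a^2A(ay,t),\qquad H_0\to H_0+a^3\ddot a\,K_n(y),\qquad y=x/a .
\label{eq:rules}
\end{equation}
\emph{The same holds for $\varrho$, with $\gamma\to a^2\gamma(ay,t)$.}

To prove this, put $b=\dot a/a$ and consider one parton. Omitting the common factor $a^{-1}e^{ibK_1}$,
\begin{align*}
i\partial_t\psi&=\Big[\frac{i}{a^2}\partial_{t'}-ib-ib\,y\cdot\nabla_y-\frac12\dot b\,\omega x^2\Big]\chi,\\
H_0\psi&=\Big[-\frac{\nabla_y^2}{2\omega a^2}-ib-ib\,y\cdot\nabla_y+\frac12b^2\omega x^2\Big]\chi .
\end{align*}
We subtract, use $\dot b+b^2=\ddot a/a$ and sum over partons:
\begin{equation}
(i\partial_t-H_0)\psi_n=a^{-n-2}e^{ibK_n}\big[i\partial_{t'}-H_0-a^3\ddot aK_n(y)\big]\chi_n .
\label{eq:kin}
\end{equation}
The field term takes the same prefactor with the first rule in Eq.~(\ref{eq:rules}).

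For a vertex, $K_n=K_{n-m+1}+Q(r)$, where the parent sits at $X$ and $Q$ is a quadratic form in the separations. Since $D_m$ contains at most one derivative, $e^{ibQ}D_m=D_m$. Also $D_m(r)=a^{-m-1}D_m(r/a)$ for both $m=2$ and $m=3$. Hence
\begin{equation}
V_m\psi_{n-m+1}=a^{-(m+1)}\,a^{-(n-m+1)}\,e^{ibK_n}\,V_m\chi_{n-m+1},
\end{equation}
which has the prefactor of Eq.~(\ref{eq:kin}). This proves the statement for $\psi$. The operator (\ref{eq:L}) acts by multiplication in position space, so it commutes with the phases and the same proof applies to $\varrho$. If $a(0)=1$ and $t'(0)=0$, the initial condition is also unchanged, because $K_1$ vanishes at the origin.

One choice will be used repeatedly. For $a=t$ and $t'=s=-1/t$ we write
\begin{equation}
\psi_n(x,t)=t^{-n}e^{iK_n(x)/t}\,\phi_n(x/t,s).
\label{eq:phi}
\end{equation}
The free kernel is $\prod_i(\omega_i/2\pi it)\,e^{i\omega_i(x_i-x_i')^2/2t}$. Applying it to $e^{iH_0t}\psi_n$ gives
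\[
\phi_n(y,s)=N_n\,{\cal F}\big[e^{iK_n/t}e^{iH_0t}\psi_n(t)\big](p_i=\omega_iy_i),\qquad N_n=\prod_i\frac{\omega_i}{2\pi i}.
\]
As $t\to\infty$, multiplication by $e^{\pm iK_n/t}$ tends to the identity on test functions. The limit (\ref{eq:final}) therefore exists exactly when $\phi_n$ has a limit at $s\to0^-$, and
\begin{equation}
\phi_n(y,0^-)=N_n\,{\cal A}_n(p_i=\omega_iy_i).
\label{eq:end}
\end{equation}
In these variables, the final angles are the positions at $s=0$.

\section{Derivation and results}

The change of variables has three consequences, each valid for every $n$:
\begin{enumerate}
\item The space-time structure of the shower is given by a momentum-space amplitude.
\item An evolving harmonic medium has an exact static equivalent, up to one explicit potential.
\item All paths through a Gubser fireball share one evolution equation.
\end{enumerate}

\paragraph{1. Positions from momenta}
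For any time $t_*>0$, define an image medium on $0\le t'<\infty$ by
\begin{equation}
A_*(y,t')=a^2A(ay,at'),\qquad \gamma_*(y,t')=a^2\gamma(ay,at'),\qquad a=\frac1{1+t'/t_*}.
\label{eq:image}
\end{equation}
\emph{The final amplitude ${\cal A}^*_n$ in this medium exists, and the jet in the original medium satisfies}
\begin{equation}
\psi_n(x,t_*)=\Big[\prod_i\frac{\omega_i}{2\pi it_*}\,e^{i\omega_ix_i^2/2t_*}\Big]\;
{\cal A}^*_n\Big(p_i=\frac{\omega_ix_i}{t_*}\Big).
\label{eq:main}
\end{equation}
In particular, the positions at time $t_*$ are distributed as $t_*$ times the final angles in the image medium, jointly with all energy fractions, flavors, helicities and colors.

For the proof, take $a=1-t/t_*$ on $0\le t<t_*$. Then $\ddot a=0$, the time $t'=t/a$ covers $[0,\infty)$, and the new medium is (\ref{eq:image}). The initial condition is unchanged, so by uniqueness $\chi$ is the jet wave function in the image medium. Write it in the form (\ref{eq:phi}), with a function $\phi^*$, and insert it in Eq.~(\ref{eq:lens}). The identities
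\[
at'=t,\qquad \frac{\dot a}{a}+\frac1{a^2t'}=\frac1t,\qquad -\frac1{t'}=s+\frac1{t_*}
\]
give $\phi_n(y,s)=\phi_n^*(y,s+1/t_*)$. Now let $t\to t_*$. The left side is continuous, so the right side has a limit, and Eq.~(\ref{eq:end}) identifies it as $N_n{\cal A}_n^*$. This is Eq.~(\ref{eq:main}). Applying the same steps to both arguments of $\varrho$ gives the averaged statement.

The image of the vacuum is the vacuum. There $\phi_n$ does not depend on time, and Eq.~(\ref{eq:main}) performs all the nested integrals over vertex times in terms of the known collinear splitting amplitudes. For example, the color-ordered amplitude for gluons of equal helicity is proportional to $\prod_i(\theta_i-\theta_{i+1})^{-1}$ in complex notation \cite{ms}. At any time, its wave function is thus proportional to $t^{-1}e^{iK_n/t}\prod_i(x_i-x_{i+1})^{-1}$.

\emph{At every time, then, the vacuum shower is distributed as if all its partons had left the hard vertex at $t=0$ along their final directions.} This holds also when $t$ is shorter than all the formation times. The structure resolved at a distance $r$ is the structure at angles above $r/t$. At fixed spatial resolution, the variable that orders the shower in time is therefore the angle.

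The case $n=2$ gives an elementary check. Let $\mu=z(1-z)E$, let $\kappa$ be the relative momentum, and put $t_{\rm form}=2\mu/\kappa^2$. Integrating Eq.~(\ref{eq:evol}) directly gives the relative wave function ${\cal A}_2(\kappa)(e^{-it/t_{\rm form}}-1)$, with ${\cal A}_2\propto\kappa/\kappa^2$. Its Fourier transform is
\begin{equation}
\int\frac{d^2\kappa}{(2\pi)^2}\,e^{i\kappa\cdot r}\,\frac{\kappa}{\kappa^2}\big(e^{-it/t_{\rm form}}-1\big)
=\frac1{2\pi i}\,\frac r{r^2}\,e^{i\mu r^2/2t},
\label{eq:check}
\end{equation}
in agreement with Eq.~(\ref{eq:main}). The usual formation factor has become a pure phase.

\paragraph{2. The static equivalent}
Let $\hat q(t)$ be positive and twice continuously differentiable on $[0,L]$, and set $a=[\hat q(0)/\hat q(t)]^{1/4}$. \emph{In the harmonic approximation, Eq.~(\ref{eq:lens}) maps the whole shower onto the shower in the static medium $\hat q(0)$, with the time and the additional potential}
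\begin{equation}
t'=\int_0^tdt_1\sqrt{\frac{\hat q(t_1)}{\hat q(0)}},\qquad U=\frac12\,a^3\ddot a\sum_i\omega_iy_i^2 .
\label{eq:static}
\end{equation}
Indeed, the rule $\gamma\to a^2\gamma(ay,t)$ sends $\hat q$ to $a^4\hat q=\hat q(0)$, and $a(0)=1$ preserves the initial condition. The same argument covers any kernel of the form $a^{-2}\gamma_0(x/a)$.

The final state is included as well. Suppose that the medium ends at $L$ and $\dot a(L)>0$, and continue $a$ linearly. Then $t\to\infty$ is reached after a further vacuum evolution of length $\Delta t'=1/[a(L)\dot a(L)]$. By the argument leading to Eq.~(\ref{eq:end}), the final angles are $\theta_i=\dot a(L)y_i$.

The time $t'$ is the scaling variable of Refs.~\cite{scaling}. Equation (\ref{eq:static}) extends it to the quantum evolution with transverse dynamics and overlapping splittings, and shows that $U$ is the only correction to the evolution equation. Compared with the medium term for a pair, $U$ is of order $t_{\rm br}^2\,\ddot a/a$, where $t_{\rm br}^2=2\mu/\hat q$. It is thus of second order in the expansion rate. It vanishes exactly when $\hat q\propto(1+\beta t)^{-4}$ with constant $\beta$.

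\paragraph{3. Gubser flow}
This solution describes a boost-invariant conformal fireball of size $\ell$ that also expands radially \cite{gubser}. At proper time $\tau$ and transverse position ${\bf r}$, its temperature and velocity are
\begin{equation}
T=\frac{\hat T(\rho)}{\tau},\qquad u_\mu dx^\mu=\tau\,d\rho,\qquad
\sinh\rho=-\frac{\ell^2+{\bf r}^2-\tau^2}{2\ell\tau}.
\label{eq:gubser}
\end{equation}
An ideal fluid has $\hat T\propto(\cosh\rho)^{-2/3}$. We allow any positive continuous $\hat T$, which includes viscous solutions. The medium is switched on at a fixed $\rho_0$, which may afterwards be sent to $-\infty$.

A jet at mid-rapidity follows the path $\tau=t$, ${\bf r}={\bf r}_0+{\bf e}\,t$, with $v^\mu=(1,{\bf e},0)$. As in Q-PYTHIA, the medium is evaluated on this line. If $T$ is the only local scale, the kernel is
\begin{equation}
\gamma(x,t)=(u\cdot v)\,T\,F(Tx),
\label{eq:kernel}
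\end{equation}
where $F$ is arbitrary and $u\cdot v$ is the usual flow factor \cite{bms}. Define
\begin{equation}
\Lambda=\frac{\ell^2+{\bf r}_0^2}{2\ell},\qquad \sigma_f=-\frac{{\bf r}_0\cdot{\bf e}}{\ell}.
\label{eq:two}
\end{equation}
\emph{Every exclusive probability $d{\cal P}_n$, as a function of fractions and angles, depends on $E$, ${\bf r}_0$ and ${\bf e}$ only through $\Lambda E$ and $\sigma_f$. It is the position distribution at $\sigma=\sigma_f$ of the solution of}
\begin{equation}
\partial_\sigma\tilde\varrho=-\frac{i}{\Lambda E}\big(h\tilde\varrho-\tilde\varrho h^\dagger\big)
+\frac{{\cal L}\big[\hat TF(\hat Ty)\big]}{\sqrt{1+\sigma^2}}\,\tilde\varrho ,\qquad \sigma=\sinh\rho .
\label{eq:universal}
\end{equation}
\emph{Here $h=E(H_0+V_2+V_3)$, and $\tilde\varrho$ starts at $\rho_0$ from the vacuum state. Neither $h$ nor this initial state depends on $E$ or on the path.}

To see this, let $\tilde\varrho$ be the density matrix of the functions $\phi_n$, each divided by the constant $E/2\pi i$, which is the vacuum value of $\phi_1$. On the path, ${\bf r}^2-\tau^2={\bf r}_0^2+2t\,{\bf r}_0\cdot{\bf e}$. Equation (\ref{eq:gubser}) then gives
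\begin{equation}
\sigma=\Lambda s+\sigma_f,\qquad (u\cdot v)\,dt=t\,d\rho .
\label{eq:affine}
\end{equation}
In the time $s$ the kernel is $\tilde\gamma=t^2\gamma(ty,t)$. With Eq.~(\ref{eq:kernel}),
\[
\tilde\gamma\,ds=\gamma(ty,t)\,dt=\hat TF(\hat Ty)\,d\rho ,
\]
from which the path has disappeared. The remaining terms give $(h/E)\,ds=h\,d\sigma/(\Lambda E)$, and $h$ is independent of $E$ by Eqs.~(\ref{eq:evol}) and (\ref{eq:vertex}). This is Eq.~(\ref{eq:universal}).

Before $\rho_0$, our first result shows that $\phi_n/\phi_1$ is independent of time. This ratio is dimensionless and $E$ is the only remaining scale, so it is independent of $E$ too. Finally, Eq.~(\ref{eq:end}) places the measurement at $s=0$, that is at $\sigma=\sigma_f$. This completes the proof.

The distance of the vertex from the center thus rescales the energy, and its projection on the jet direction sets the time at which the evolution stops.

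\paragraph{An example}
For soft gluons in the harmonic approximation, Arnold's formula \cite{arnold} can be written as
\[
\omega\frac{dI}{d\omega}=\frac{2\alpha_sC_R}{\pi}\ln|\dot S(\infty)|,\qquad
\ddot S=\frac{i\hat q}{2\omega}S,\qquad S(0)=0,\quad\dot S(0)=1 .
\]
For ideal Gubser flow with $\rho_0\to-\infty$, Eqs.~(\ref{eq:kernel}) and (\ref{eq:affine}) give $\hat q=c\Lambda t^{-4}(1+\sigma^2)^{-3/2}$ with a constant $c$. Setting $S=tf(\sigma)$, we obtain for all paths at once
\begin{equation}
\omega\frac{dI}{d\omega}=\frac{2\alpha_sC_R}{\pi}\ln|f(\sigma_f)|,\qquad
f''=\frac{ic}{2\Lambda\omega}\,\frac{f}{(1+\sigma^2)^{3/2}},\qquad f(-\infty)=1 .
\label{eq:ode}
\end{equation}

This lets us measure the error of the rule (\ref{eq:eff}). The WKB solution for small $\omega$ and two iterations of the equation for large $\omega$ give, respectively,
\[
\ln|\dot S(\infty)|\simeq\frac1{2\sqrt\omega}\int dt\sqrt{\hat q},\qquad
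\ln|\dot S(\infty)|\simeq\frac1{4\omega^2}\int_{t_1<t_2}dt_1dt_2\,t_1^2\,\hat q(t_1)\hat q(t_2).
\]
For a static medium the two integrals equal $\sqrt{2\omega_c}$ and $\omega_c^2/3$. A jet from the center of the fireball sees $\hat q=c\Lambda/[t(t^2+\Lambda^2)^{3/2}]$, with $\omega_c^{\rm eff}=c/\Lambda$. Its integrals equal $\frac12B(\frac14,\frac12)\sqrt{\omega_c^{\rm eff}}$ and $(\ln2-\frac12)(\omega_c^{\rm eff})^2$. The ratio of the true spectrum to its static equivalent is therefore
\begin{equation}
\frac{B(\frac14,\frac12)}{2\sqrt2}\approx1.85\quad(\omega\to0),\qquad
3\ln2-\frac32\approx0.58\quad(\omega\to\infty).
\end{equation}
The two numbers in Eq.~(\ref{eq:two}) have no such error.

\section{Usage of the results}

The results enter a generator at three points: the parton positions, the collisions and the geometry.

For the positions in a vacuum shower, the rule is to finish the event, ignore its branching history and set $x_i=t\theta_i$. The outcome depends on the ordering variable only as far as the final momenta do. The formation-time rule instead gives a pair with opening angle $\theta$ the separation $r=\theta t-2/(\mu\theta)$. Changing variables in $d\theta/\theta$ and comparing with Eq.~(\ref{eq:check}), we find
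\begin{equation}
\frac{dN_{\rm form}}{dN_{\rm exact}}=\frac{r}{\sqrt{r^2+8t/\mu}} .
\label{eq:ratio}
\end{equation}
That rule is accurate only for $r^2\gg t/\mu$. The pairs that it omits are virtual, but the medium scatters on them.

In a medium, Eq.~(\ref{eq:main}) supplies the positions from any momentum-space calculation that accepts a general profile. For the one-gluon spectrum, the effective parameters of the image medium are
\begin{equation}
[\hat qL]_*=\int_0^{t_*}dt\,\Big(1-\frac t{t_*}\Big)^2\hat q(t),\qquad
\omega_{c*}=\int_0^{t_*}dt\;t\Big(1-\frac t{t_*}\Big)\hat q(t).
\end{equation}
The first reproduces the classical spreading of a gluon, $\langle x^2\rangle=\omega^{-2}\int_0^{t_*} dt\,(t_*-t)^2\hat q$. Equation (\ref{eq:main}) is also an exact test for any generator with a space-time record: its positions in one medium must match its final angles in the image medium.

The collisions follow from the terms of Eq.~(\ref{eq:L}) that connect the amplitude to its conjugate. The $n$-parton component contributes to the inclusive rate of momentum transfers $q$ at time $t$ the amount
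\begin{equation}
\frac{dR_n}{d^2q}=\frac{{\cal F}[\gamma](q,t)}{(2\pi)^2}\int d{\cal P}^*_n\,
\Big\langle\Big|\sum_i{\bf T}_i\,e^{it\,q\cdot\theta_i}\Big|^2\Big\rangle_{\rm color},
\label{eq:rate}
\end{equation}
where $d{\cal P}_n^*$ is the final distribution in the image medium for $t_*=t$. At first order in opacity it is the vacuum distribution. At leading color, the average is $C_R+N_c\sum[1-\cos(t\,q\cdot\theta_{ij})]$, summed over the dipoles within the jet. Every term is non-negative, so these collisions can be drawn with unit weight from a finished vacuum event.

For soft gluons above an energy $\omega_0\ll q^2t$, the pairs omitted in Eq.~(\ref{eq:ratio}) contribute to this rate, relative to a bare parton and at double-logarithmic accuracy,
\[
\frac{\alpha_sN_c}{\pi}\int_{\omega_0}^{q^2t}\frac{d\omega}{\omega}\int_{1/q^2}^{t/\omega}\frac{dr^2}{r^2}
=\frac{\alpha_sN_c}{2\pi}\ln^2\frac{q^2t}{\omega_0}.
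\]
This is the type of logarithm that renormalizes $\hat q$ \cite{lmw}. Equation (\ref{eq:rate}) includes it together with the scattering of partons that are already formed.

For the geometry of a Gubser fireball, the routine needs no line integrals and only returns $\Lambda$ and $\sigma_f$. One solution of Eq.~(\ref{eq:universal}) for each value of $\Lambda E$ fills the table for all jets. For a single splitting, existing solvers \cite{lms,ad} need only be run along this one profile. If the medium ends on an isotherm, the term ${\cal L}$ is switched off at a path-dependent $\sigma$. This adds a third number, and the evolution up to the exit is still shared.

The results are limited to massless partons, small angles and tree level at each multiplicity. Loops bring in the running coupling, which breaks the scaling used in Section~2, and we make no claim about them. We have not obtained the in-medium amplitudes ${\cal A}_n$ in closed form, and the relations do not show that they factorize into successive splittings. No numerical implementation is reported here.

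\begin{thebibliography}{99}
\bibitem{acs} N. Armesto, L. Cunqueiro, C.A. Salgado, arXiv:0907.4706; Eur. Phys. J. C 63 (2009) 679.
\bibitem{bdmps} R. Baier, Yu.L. Dokshitzer, A.H. Mueller, S. Peign\'e, D. Schiff, Nucl. Phys. B 483 (1997) 291; B.G. Zakharov, JETP Lett. 63 (1996) 952.
\bibitem{lms} M. Leit\~ao, J.G. Milhano, A. Soto-Ontoso, arXiv:2606.26039.
\bibitem{ad} C. Andres, F. Dominguez, arXiv:2603.27846.
\bibitem{rc} M. Rodr\'iguez Calvo, arXiv:2611.11606.
\bibitem{zapp} K. Zapp, arXiv:2604.13932.
\bibitem{ordering} A. Takacs, D. Pablos, K. Tywoniuk, arXiv:2009.02936; C. Andres et al., arXiv:2409.13536.
\bibitem{dgs} F. Dom\'inguez, P. Guerrero-Rodr\'iguez, C.A. Salgado, arXiv:2607.22502.
\bibitem{sw} C.A. Salgado, U.A. Wiedemann, Phys. Rev. Lett. 89 (2002) 092303.
\bibitem{aadg} C. Andres, L. Apolin\'ario, F. Dominguez, M. Gonzalez Martinez, arXiv:2307.06226.
\bibitem{scaling} S.P. Adhya, C.A. Salgado, M. Spousta, K. Tywoniuk, arXiv:1911.12193; P. Caucal, E. Iancu, G. Soyez, arXiv:2012.01457.
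\bibitem{niederer} U. Niederer, Helv. Phys. Acta 45 (1972) 802; 46 (1973) 191.
\bibitem{hm} D.M. Hofman, J. Maldacena, JHEP 05 (2008) 012; Y. Hatta, JHEP 11 (2008) 057.
\bibitem{ms} L. Motyka, A.M. Sta\'sto, Phys. Rev. D 79 (2009) 085016.
\bibitem{mueller} A.H. Mueller, arXiv:1804.07249.
\bibitem{cm} P. Caucal, K. Eisenberg, Y. Mehtar-Tani, arXiv:2608.25983; P. Caucal, Y. Mehtar-Tani, arXiv:2608.25984.
\bibitem{bpp} S.J. Brodsky, H.-C. Pauli, S.S. Pinsky, Phys. Rept. 301 (1998) 299.
\bibitem{gubser} S.S. Gubser, Phys. Rev. D 82 (2010) 085027; S.S. Gubser, A. Yarom, Nucl. Phys. B 846 (2011) 469.
\bibitem{bms} R. Baier, A.H. Mueller, D. Schiff, Phys. Lett. B 649 (2007) 147.
\bibitem{arnold} P. Arnold, Phys. Rev. D 79 (2009) 065025.
\bibitem{lmw} T. Liou, A.H. Mueller, B. Wu, Nucl. Phys. A 916 (2013) 102.
\end{thebibliography}

\end{document}
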